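\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\End}{End}

\title[Stability generators for arbitrary degree constraints]{Generators of stability-preserving semigroups for arbitrary degree constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Wei recently classified the generators of stability-preserving semigroups
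on polynomials with bounded coordinate degrees. We remove that hypothesis.
For every lower set of exponents, finite or infinite, explicit inequalities
characterize the derivatives at the identity of curves of stability
preservers. Each such derivative generates a local semigroup preserving the
Laguerre--P\'olya class. On the whole polynomial ring we also determine which
of these semigroups map polynomials to polynomials and which exist for all
time. In bounded total degree we find a sharp drift threshold that is not
attained by restricting generators from a box.
\end{abstract}
\maketitle

\section{Introduction}

A nonzero polynomial is \emph{stable} if it has no zero with all variables in
$\HH=\{z:\Im z>0\}$. For a real polynomial in one variable this means
real-rootedness, and P\'olya and Schur \cite{PS14} determined the diagonal
operators that respect it. Borcea and Br\"and\'en \cite{BB09} described all
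linear stability preservers in two settings. Their algebraic theorem concerns
a \emph{box}, where each coordinate degree is bounded. Their transcendental
theorem concerns the whole polynomial ring and involves entire functions.

For one-parameter semigroups, of which symmetric exclusion \cite{BBL09} is the
basic example, Wei \cite{Wei26} obtained the counterpart of the algebraic
theorem. We prove the counterpart of the transcendental theorem, as one case
of a classification on every monomial space closed under differentiation.
Two conditions appear that are invisible on a box. The mixed second-order
coefficients must be balanced by enough first-order drift. In a coordinate of
unbounded degree, the sign conditions must also survive the exchange of
multiplication and differentiation.

\subsection{The classification}

Let $\Lambda\subseteq\N^d$ be a \emph{lower set}, so that
$\beta\le\alpha\in\Lambda$ implies $\beta\in\Lambda$. We assume that it
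contains the unit vectors $e_i$. Let $V_\Lambda$ be the complex span of the
monomials $z^\alpha$, $\alpha\in\Lambda$, and for $i\ne j$ put
\[
 \kappa_i=\sup\{k:ke_i\in\Lambda\},\qquad
 n_{ij}=\sup\{k:e_i+ke_j\in\Lambda\}.
\]
These numbers may be infinite. Every $A\in\End(V_\Lambda)$ has a unique
\emph{canonical representation} $A=\sum_{\delta\in\Lambda}P_\delta\partial^\delta$
with polynomial coefficients, found recursively by evaluating on monomials.
We set $P_\delta=0$ for $\delta\notin\Lambda$. An operator \emph{preserves
stability} if it maps stable polynomials to stable polynomials or zero.

The \emph{Laguerre--P\'olya class} $\cS$ consists of the locally uniform limits
of stable polynomials, zero included. Let $\cE_\Lambda$ be the space of entire
functions with Taylor support in $\Lambda$ that satisfy
$|f(z)|\le Le^{L|z|^2}$ for some $L$. It contains every member of $\cS$
supported in $\Lambda$ \cite{BB09,Br14}. Local semigroups on $\cE_\Lambda$ are
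defined in Definition~\ref{def:local}. An inequality below always includes the
assertion that its two sides are real.

\begin{theorem}[Generators on a lower set]\label{thm:main}
For $A\in\End(V_\Lambda)$ the following are equivalent.
\begin{enumerate}
\item There are stability preservers $T_t\in\End(V_\Lambda)$, for small $t>0$,
such that $(T_tf-f)/t\to Af$ locally uniformly as $t\downarrow0$, for each
$f\in V_\Lambda$.
\item $A$ generates a local semigroup on $\cE_\Lambda$ that preserves
$\cS\setminus\{0\}$, also after adjoining inert variables.
\item The canonical representation is $A=\sum_iA_i+\sum_{i<j}A_{ij}$, with
\begin{align*}
 A_i&=a_i(z_i)\partial_i^2+b_i(z_i)\partial_i+p_i(z_i),\\
 A_{ij}&=a_{ij}(z_i,z_j)\partial_i\partial_j+m_{ij}(z_i)z_j\partial_i
        +m_{ji}(z_j)z_i\partial_j+r_{ij}z_iz_j.
\end{align*}
The degrees of $a_i,b_i,p_i,m_{ij}$ are at most $4,3,2,2$, and $a_{ij}$ has
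bidegree at most $(2,2)$. Write $a_{ji}=a_{ij}$ and $r_{ji}=r_{ij}$, and let
$c_{ij}(z_i)$ be the coefficient of $z_j^2$ in $a_{ij}$. Then:
\begin{enumerate}
\item $a_i\le0$, $a_{ij}\le0$, and $\Im b_i\ge0$ at real points;
\item $m_{ij}+kc_{ij}\ge0$ on $\R$ for every integer $0\le k\le n_{ij}$;
\item if $\kappa_i=\infty$, then $m_{ij}$ is constant and $r_{ij}\le0$ for all
$j\ne i$, and
\[
 a_i(z)\zeta^2+b_i(z)\zeta+p_i(z)
 =\sigma_2(\zeta)z^2+\sigma_1(\zeta)z+\sigma_0(\zeta),
\]
where $\sigma_2\le0$ and $\Im\sigma_1\le0$ on $\R$.
\end{enumerate}
\end{enumerate}
For real $A$, it is enough in \textup{(1)} that the $T_t$ be real and preserve
real stability.
\end{theorem}

Condition (1) assumes no semigroup law. If $\Lambda$ is finite, or more
generally if $A$ is locally finite, the theorem says that $e^{tA}$ preserves
stability for all $t\ge0$ exactly when (3) holds. On a finite box, (c) is empty
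and invariance forces $m_{ij}=-\kappa_jc_{ij}$, so (b) follows from (a). This
case is \cite[Theorems~1.1 and~1.2]{Wei26}.

\subsection{Unbounded degree and bounded total degree}

For the whole ring the answer is a finite-dimensional cone.

\begin{theorem}[No degree bound]\label{thm:ring}
For $\Lambda=\N^d$, the operators of Theorem~\ref{thm:main} are
\begin{equation}\label{eq:ring}
\begin{split}
 A={}&\sum_i\bigl(-\gamma_iz_i^2\partial_i^2+g_iz_i\partial_i^2
        +h_iz_i^2\partial_i\bigr)\\
 &+\sum_{i,j}\bigl(-C_{ij}\partial_i\partial_j+M_{ij}z_j\partial_i
        -R_{ij}z_iz_j\bigr)+\sum_i(\lambda_i\partial_i-\mu_iz_i)+c.
\end{split}
\end{equation}
Here $C$ and $R$ are symmetric with nonnegative entries, $M$ is real with
nonnegative off-diagonal entries, $g_i,h_i\in\R$, $c\in\C$, and
\[
 \gamma_i\ge0,\quad g_i^2\le4\gamma_iC_{ii},\quad h_i^2\le4\gamma_iR_{ii},
 \quad\Im\lambda_i\ge0,\quad\Im\mu_i\ge0.
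\]
Moreover:
\begin{enumerate}
\item The semigroup maps polynomials to polynomials if and only if $R=0$ and
$\mu=0$.
\item It exists for all $t\ge0$ on $\cS$, or equivalently on $\cE_{\N^d}$, if
and only if $C_{ij}=0$ whenever $\gamma_i=\gamma_j=0$, the case $i=j$ included.
\end{enumerate}
\end{theorem}

The word ``local'' therefore cannot be dropped from Theorem~\ref{thm:main}.
For instance, $-\partial^2-z^2$ evolves $1$ into
$(\cos2t)^{-1/2}\exp(-\tfrac12z^2\tan2t)$. Adding $-\gamma z^2\partial^2$ with
any $\gamma>0$ removes the blow-up.

Polynomials of bounded total degree do not form a box, so the symbol theorems
of \cite{BB09} do not describe their preservers. Their generators are
nevertheless explicit.

\begin{corollary}[Bounded total degree]\label{cor:total}
Let $d,n\ge2$, and let $A$ be an endomorphism of the polynomials of total
degree at most $n$. Then $e^{tA}$ preserves stability for all $t\ge0$ if and
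only if
\[
 A=\sum_i\bigl(a_i(z_i)\partial_i^2+b_i(z_i)\partial_i\bigr)
 +\sum_{i<j}a_{ij}(z_i,z_j)\partial_i\partial_j
 +\sum_{i\ne j}m_{ij}z_j\partial_i+c,
\]
where $a_i,a_{ij}$ are nonpositive polynomials of total degree at most two,
$b_i$ is affine with $\Im b_i\ge0$ on $\R$, $c\in\C$, and the constants
$m_{ij}$ satisfy $m_{ij}\ge(n-1)|c_{ij}|$.
\end{corollary}

Thus $-(x-y)^2\partial_x\partial_y+m(y\partial_x+x\partial_y)$ is a generator in
total degree at most $n$ precisely when $m\ge n-1$. On a box containing these
polynomials, invariance forces $m\ge n$.

\subsection{Earlier work and organization}

The closest work is \cite{Wei26}. We use its classification on boxes in one and
two variables. Its test by products of linear factors and its moment estimate
for colliding roots, which is related to \cite{BO01}, are the starting point of
our necessity proof. Purbhoo \cite{Pur18} had constructed multiaffine
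generators, and Hofgard \cite{Hof26} gave another proof of Wei's result on
Hermitian qubit Hamiltonians. For nonnegative polynomials, the analogous
generator problem is studied in \cite{dDS24}.

In unbounded degree, Lieb and Sokal \cite{LS81} and Br\"and\'en \cite{Br14}
studied individual preservers on spaces of entire functions of order two.
Liggett and Vandenberg-Rodes \cite{LVR10} characterized the stability-preserving
birth--death chains with infinitely many nonzero rates, also by means of
multiple roots and Jensen polynomials. They test only polynomials with
nonnegative coefficients. That weaker requirement admits further generators,
such as $z(1-z)\partial^2$, and we do not treat it.

Section~\ref{sec:pre} fixes conventions and states the results we use.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. For sufficiency, we split
$A$ into operators in one or two variables that each preserve $V_\Lambda$. The
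two-variable operators that do not come from a box are handled by a maximum
principle, in place of the polarization used in \cite{Wei26}.
Section~\ref{sec:cases} proves Theorem~\ref{thm:ring} and
Corollary~\ref{cor:total}.

\section{Stable functions and local semigroups}\label{sec:pre}

\subsection{Norms and solutions}

For $f=\sum f_\alpha z^\alpha$ and $K>0$ put
\[
 \|f\|_K=\sum_\alpha|f_\alpha|\,\omega_K(\alpha),\qquad
 \omega_K(\alpha)=\sqrt{\alpha!}\,K^{-|\alpha|}.
\]
Then $|f(z)|\le\|f\|_Ke^{K^2|z|^2/2}$. Together with Cauchy's estimates, this
shows that $\cE_\Lambda$ consists of the series supported in $\Lambda$ for which
some $\|f\|_K$ is finite. On a set bounded in one of these norms,
coefficientwise convergence implies locally uniform convergence.

\begin{definition}\label{def:local}
Let $A\in\End(V_\Lambda)$ have finite order. A \emph{solution} of $\dot u=Au$
on $[0,T]$ is a curve in $\cE_\Lambda$, bounded in one norm $\|\cdot\|_K$, whose
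Taylor coefficients are absolutely continuous and satisfy the equation. We say
that $A$ \emph{generates a local semigroup} if solutions are determined by their
initial values and if, for each $K$, there is $\tau>0$ such that every
$f\in\cE_\Lambda$ with $\|f\|_K<\infty$ starts a solution on $[0,\tau]$. The
semigroup \emph{preserves} a class if all solutions starting in that class
remain in it.
\end{definition}

\subsection{Known results on preservers}

We freely use Hurwitz's theorem and the following standard facts
\cite[Section~1]{BB09}. Differentiation, specialization of a variable in
$\overline\HH$, and the substitution $z_i\mapsto-1/z_i$ followed by clearing
denominators all preserve stability. For stable $f$ one has
$\Im(\partial_if/f)\le0$ on $\HH^d$, strictly unless $\partial_if=0$. A nonzero
rational function mapping $\HH$ into $\overline\HH$ has only simple zeros and
poles on $\R\cup\{\infty\}$. Its residues on $\R$ are nonpositive, and it is
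$\lambda s+O(1)$ at infinity with $\lambda\ge0$.

\begin{theorem}[Borcea--Br\"and\'en {\cite[Theorems~1.3 and~1.4]{BB09}}]\label{thm:BB}
For $T\in\End(\C[z])$ in one variable, let
$G_T(z,w)=\sum_nT(z^n)(-w)^n/n!$. If $G_T\in\cS$, then $T$ preserves stability.
The converse holds when $T$ has rank at least two. If $T$ is real, has rank at
least three, and preserves real stability, then $G_T(z,w)$ or $G_T(z,-w)$ lies
in $\cS$.
\end{theorem}

The \emph{Jensen operator} $\Pi_N$ multiplies $z^\alpha$ by
$\prod_i\prod_{0\le k<\alpha_i}(1-k/N)$. In one variable its symbol is
$(1-zw/N)^N$, so $\Pi_N$ maps $\cS$ to stable polynomials or zero. Its
multipliers lie in $[0,1]$ and differ from $1$ by at most $|\alpha|^2/N$. Hence
$\|\Pi_Nf-f\|_K\to0$ whenever $\|f\|_K<\infty$.

\begin{theorem}[Wei {\cite[Theorem~1.2]{Wei26}}]\label{thm:Wei}
Let $\Lambda$ be a finite box and $A\in\End(V_\Lambda)$. Then $e^{tA}$ preserves
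stability for all $t\ge0$ if and only if $A$ has canonical order at most two,
its second-order coefficients are nonpositive on $\R^d$, and
$\Im P_{e_i}\ge0$ on $\R^d$ for each $i$.
\end{theorem}

An invertible preserver acting in some of the variables remains a preserver in
the presence of the others, since these can be fixed in $\HH$.

\section{Proof of the generator classification}\label{sec:proof}

\subsection{First variations and necessity}

The following lemma applies the moment estimate of \cite[Lemma~3.1]{Wei26} to
the zeros near infinity. The number of these zeros need not be bounded, and only
coefficientwise differentiability is assumed.

\begin{lemma}\label{lem:variation}
Let $f_t\in\cS$, $t>0$, be functions of one variable with
$f_t=s^m+tq+o(t)$ coefficientwise, where $q=\sum_{k\ge0}q_ks^k$ is a formal
series and $q_k=0$ for $k<0$. Then the expansion holds locally uniformly,
$q_k=0$ for $|k-m|>2$, and
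\[
 q_{m\pm2}\le0,\qquad \Im q_{m+1}\le0\le\Im q_{m-1}.
\]
\end{lemma}

\begin{proof}
Approximating $f_t$ within $t^2$ on $|s|\le1/t$, we may assume that it is a
stable polynomial. For small $t$ the derivative $f_t^{(m)}$ is stable and
nonzero at the origin. Thus
\[
 f_t^{(m)}(s)=f_t^{(m)}(0)\prod_k(1-\rho_ks),\qquad\Im\rho_k\ge0.
\]
Put $S_l=\sum_k\rho_k^l$. Comparison of coefficients gives
\[
 S_1/t\to-(m+1)q_{m+1},\qquad S_2/t\to-(m+1)(m+2)q_{m+2}.
\]
In particular $\Im q_{m+1}\le0$ and $\sum_k\Im\rho_k=O(t)$. Hence
$\sum_k(\Im\rho_k)^2=O(t^2)$ and
\[
 \sum_k|\rho_k|^2=\Re S_2+2\sum_k(\Im\rho_k)^2=O(t).
\]
It follows that $\Im S_2=O(t^{3/2})$ and $\Re S_2\ge-O(t^2)$, so
$q_{m+2}\le0$. It also follows that, locally uniformly,
\[
 \prod_k(1-\rho_ks)=1-S_1s-\tfrac12S_2s^2+O(t^{3/2}).
\]
Integrating $m$ times shows that $f_t$ differs from its Taylor polynomial of
degree $m+2$ by $O(t^{3/2})$. This proves the locally uniform expansion and all
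assertions about $q_k$ with $k>m$.

For $m\ge1$, apply these assertions, with $m$ replaced by zero, to a constant
multiple of the stable polynomial $s^m(\Pi_mf_t)(-1/s)$. The coefficient of
$s^j$ in its first variation is a positive multiple of $(-1)^jq_{m-j}$. This
gives the assertions for $k<m$.
\end{proof}

\begin{proposition}\label{prop:necessity}
In Theorem~\ref{thm:main}, condition \textup{(1)}, or its real version, implies
\textup{(3)}.
\end{proposition}

\begin{proof}
For $\alpha\in\Lambda$ and $y\in\R^d$, the real stable polynomial
$f=\prod_l(z_l-y_l)^{\alpha_l}$ lies in $V_\Lambda$. We apply
Lemma~\ref{lem:variation} to normalized restrictions of $T_tf$ to lines.

\emph{Order and signs.} On the line $y+sv$, with $v\in\R_{>0}^d$, we have
$m=|\alpha|$ and $q_0=\alpha!P_\alpha(y)/v^\alpha$. So $P_\alpha=0$ for
$|\alpha|\ge3$, $P_\alpha(y)\le0$ for $|\alpha|=2$, and $\Im P_{e_i}(y)\ge0$.
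Taking $y=0$ and varying $v$ gives $\deg Az^\alpha\le|\alpha|+2$. Hence
$\deg P_\alpha\le|\alpha|+2$.

For $|\alpha|=2$, fix the variables outside the support of $\alpha$ in $\HH$,
and put $z_l=y_l+s$ on the support. The lemma shows that $P_\alpha$ is real for
all values of the fixed variables. By the open mapping theorem it is
independent of them. Thus $P_{2e_i}=a_i(z_i)$ and
$P_{e_i+e_j}=a_{ij}(z_i,z_j)$.

\emph{The drift.} Take $\alpha=e_i+ke_j$ with $k\le n_{ij}$. Put $z_i=y_i+s$
and fix the remaining variables $z'$ in $\HH$. Then
\begin{equation}\label{eq:pick}
 \Im\Bigl(P_{e_i}(y_i,z')+\frac{k\,a_{ij}(y_i,z_j)}{z_j-y_j}\Bigr)\ge0.
\end{equation}
For $k=0$, restriction to the lines $z'=sv$, $v>0$, shows that
$P_{e_i}(y_i,\cdot)$ is affine with nonnegative slopes. Therefore
$P_{e_i}=b_i(z_i)+\sum_{j\ne i}m_{ij}(z_i)z_j$, with $m_{ij}\ge0$. For $k\ge1$,
the behavior of \eqref{eq:pick} as $z_j\to\infty$ gives
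$\deg_{z_j}a_{ij}\le2$ and $m_{ij}+kc_{ij}\ge0$. Since $\deg P_0\le2$, we have
the stated form of $A$, the degree bounds, and (a) and (b).

\emph{Pairs with an unbounded coordinate.} Suppose $\kappa_i=\infty$. Test
$z_i^k$ with $z_i\in\HH$ fixed, $z_j=s$, and all other variables zero. Now $m=0$
and
\[
 q_1=k\,m_{ij}(z_i)/z_i+r_{ij}z_i+p_j'(0)
\]
has nonpositive imaginary part for all $z_i\in\HH$. Letting $z_i\to\infty$
gives $k[z_i^2]m_{ij}+r_{ij}\le0$ for every $k\ge0$. Thus $r_{ij}\le0$, and the
nonnegative polynomial $m_{ij}$ has no quadratic term, so it is constant.

\emph{Duality.} Still assuming $\kappa_i=\infty$, restrict $T_t$ to $\C[z]$,
where $z=z_i$, and set the other variables to zero in the output. This gives
one-variable preservers with derivative $A_i$, up to a constant. Their rank is
at least three for small $t$. Let $G_t$ be their symbols and define
\[
 (T_t^*g)(w)=g(-\partial_z)G_t(z,w)\big|_{z=0},\qquad g\in\C[w].
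\]
For real $y$, the operator $\partial_z+y$ preserves $\cS$. So
Theorem~\ref{thm:BB} gives $T_t^*(w-y)^k\in\cS$. This holds also in the
reflected alternative of that theorem, because the real members of $\cS$ in one
variable are closed under $w\mapsto-w$.

Write the symbol of $A_i$ as $\sigma(z,\zeta)=\sum_k\sigma_k(\zeta)z^k$. The
coefficientwise derivative of $G_t$ at $t=0$ is $\sigma(z,-w)e^{-zw}$. Hence,
coefficientwise,
\[
 T_t^*g=g+t\sum_k(-1)^k\sigma_k(-w)g^{(k)}(w)+o(t).
\]
By Lemma~\ref{lem:variation} this expansion is locally uniform for $g=w^k$,
and so for every polynomial $g$. We may therefore apply the lemma to
$g=(w-y)^k$ at $w=y+s$, where $q_0=(-1)^kk!\,\sigma_k(-y)$. It gives
$\sigma_k=0$ for $k\ge3$, $\sigma_2\le0$, and $\Im\sigma_1\le0$. This proves (c).
\end{proof}

\subsection{Second-order operators on a lower set}

For a differential operator $A$, write
$Az^\alpha=\sum_\nu F_\nu(\alpha)z^{\alpha+\nu}$. We call $F_\nu$ the
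\emph{multiplier} of the shift $\nu$. The space $V_\Lambda$ is invariant exactly
when $F_\nu(\alpha)=0$ whenever $\alpha\in\Lambda$ and
$\alpha+\nu\notin\Lambda$. This is a separate condition on each shift, and it is
automatic for $\nu\le0$.

Call a coordinate $i$ \emph{free} if $\alpha\in\Lambda$ and $\alpha_i<\kappa_i$
imply $\alpha+e_i\in\Lambda$. Then $\Lambda$ is the product of an interval in
coordinate $i$ with a lower set in the other coordinates.

\begin{proposition}\label{prop:split}
If $A\in\End(V_\Lambda)$ satisfies \textup{(3)}, then each $A_i$ and each
$A_{ij}$ maps $V_\Lambda$ into itself. For each pair, one of the following holds.
\begin{itemize}
\item[(I)] The polynomial $a_{ij}$ has total degree at most two, $m_{ij}$ and
$m_{ji}$ are constants, and $r_{ij}=0$.
\item[(II)] Both coordinates are free. If $\kappa_j<\infty$, then
\begin{equation}\label{eq:boxidentity}
 m_{ij}+\kappa_jc_{ij}=0,\qquad r_{ij}+\kappa_j[z_j^2]m_{ji}=0,
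\end{equation}
and the same holds with $i$ and $j$ exchanged.
\end{itemize}
\end{proposition}

\begin{proof}
The multiplier of the shift $e_i+e_j$ in $A$ is
\[
 F(\alpha_i,\alpha_j)=g\alpha_i\alpha_j+\alpha_i[z_i^2]m_{ij}
   +\alpha_j[z_j^2]m_{ji}+r_{ij},\qquad g=[z_i^2z_j^2]a_{ij}.
\]
Suppose first that $F$ is the zero polynomial. Then the semidefinite
polynomials $c_{ij},c_{ji},m_{ij},m_{ji}$ have no quadratic terms, so they are
constant. This is (I). The only shifts of $A_{ij}$ with a positive entry are
then $\pm(e_i-e_j)$. No other summand of $A$ contributes to these, so $A_{ij}$
preserves $V_\Lambda$.

Now suppose $F\ne0$. We claim that $n_{ij}=\kappa_j$. This is clear if
$n_{ij}=\infty$. Otherwise invariance gives $F(0,n_{ij})=F(1,n_{ij})=0$, so
$F=(\alpha_j-n_{ij})\ell(\alpha_i)$ with $\ell\ne0$ affine. If
$\kappa_j>n_{ij}$, invariance also gives $F(0,n_{ij}+1)=0$. Then
$\ell=g\alpha_i$ and $g\ne0$. Hence $a_{ij}\ne0$, which implies $n_{ji}\ge1$,
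and $c_{ji}\ne0$, which implies $n_{ji}<\infty$ by (b). The argument with $i,j$
exchanged gives $\ell(n_{ji})=0$, a contradiction.

Thus $F$ is divisible by $\alpha_j-\kappa_j$ if $\kappa_j<\infty$. If
$\kappa_j=\infty$, then $F$ is independent of $\alpha_j$ by (b) and (c). The same
holds for $i$. Consequently $F\ne0$ at every point with $\alpha_i<\kappa_i$ and
$\alpha_j<\kappa_j$. Given $\alpha\in\Lambda$ with $\alpha_i<\kappa_i$, lower
$\alpha_j$ by one if it equals $\kappa_j$, and then add $e_i+e_j$. By
invariance the result is in $\Lambda$, and it dominates $\alpha+e_i$. So $i$ is
free, and likewise $j$.

Let $\kappa=\kappa_j<\infty$. The coefficient of $z_j^{\kappa+1}$ in
$A(z_iz_j^\kappa)-z_iA(z_j^\kappa)$ is $m_{ij}+\kappa c_{ij}$, and it must vanish.
The second identity in \eqref{eq:boxidentity} is $F(0,\kappa)=0$. Together they
say that $A_{ij}$ respects the bound $\deg_{z_j}\le\kappa$. As both coordinates
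are free, $A_{ij}$ preserves $V_\Lambda$.

Finally, $\sum_iA_i=A-\sum_{i<j}A_{ij}$ preserves $V_\Lambda$, and distinct
$A_i$ have no nonzero shift in common. So each $A_i$ preserves $V_\Lambda$.
\end{proof}

\subsection{A maximum principle in two variables}

We first reduce to real polynomials.

\begin{lemma}\label{lem:realcomplex}
Let $B$ be an endomorphism of a finite-dimensional space of real polynomials.
If $e^{tB}$ preserves real stability for all $t\ge0$, then its complexification
preserves stability.
\end{lemma}

\begin{proof}
Let $g,h$ be linearly independent real polynomials. By the multivariate
Hermite--Kakeya--Obreschkoff theorem
\cite[Theorem~1.9 and Corollary~1.10]{BB09}, all their nonzero real
combinations are stable if and only if one of $g\pm\ii h$ is stable. In that
case only one of the two is stable. So if $g+\ii h$ is stable, then for each
$t\ge0$ exactly one of $e^{tB}(g\pm\ii h)$ is stable. Both alternatives are
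closed in $t$, so the first always holds. If $g,h$ are dependent, then
$g+\ii h$ is a multiple of a real polynomial and there is nothing to prove.
\end{proof}

\begin{proposition}\label{prop:two}
Let $\Gamma\subseteq\N^2$ be a lower set, and let
\[
 B=a(x,y)\partial_x\partial_y+my\partial_x+m'x\partial_y
\]
be a real operator preserving $V_\Gamma$, where $a\le0$ has total degree at most
two. Put $c=[y^2]a$ and $c'=[x^2]a$. Suppose that $m+kc\ge0$ whenever
$(1,k)\in\Gamma$, and $m'+kc'\ge0$ whenever $(k,1)\in\Gamma$. Then $e^{tB}$
preserves stability on $V_\Gamma$ for all $t\ge0$.
\end{proposition}

\begin{proof}
The operator $B$ does not raise total degree. By Lemma~\ref{lem:realcomplex}
it suffices to treat a real stable $f\in V_\Gamma$ of total degree $N\ge1$. For a
polynomial $u$, let $u_N$ denote its homogeneous part of degree $N$.

\emph{Step 1: an invariant subspace.} The form $f_N$ is stable. After a change
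of sign it is therefore a product of linear forms with nonnegative
coefficients, and its support is an interval.

Moreover $\deg_xf=\deg_xf_N$, and similarly for $y$. To see this, let $g$ be
stable with $g_x\ne0$. On the line $x=y=s$, the quotient $g_x/g$ maps $\HH$ into
the open lower half-plane, so it has at most a simple zero at infinity. Since
$g(s,s)$ has degree $\deg g$, we obtain $\deg g_x=\deg g-1$. Apply this to the
successive $x$-derivatives of $f$.

The part of $B$ that preserves total degree has off-diagonal action
\begin{equation}\label{eq:metzler}
 x^iy^j\longmapsto i(m+cj)\,x^{i-1}y^{j+1}+j(m'+c'i)\,x^{i+1}y^{j-1}.
\end{equation}
For $(i,j)\in\Gamma$ both coefficients are nonnegative by hypothesis. The
smallest set of exponents that contains the support of $f_N$ and is invariant
under \eqref{eq:metzler} is an interval $\{(i,N-i):N-l\le i\le k\}\subseteq\Gamma$.
We have $\deg_xf\le k$ and $\deg_yf\le l$. Invariance at the endpoints gives
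$m+cl=0$ if $l<N$, and $m'+c'k=0$ if $k<N$.

If both $k,l<N$, then $B$ preserves the box with bounds $(k,l)$, and
Theorem~\ref{thm:Wei} applies. By symmetry we may therefore assume $l=N$. If
$k=0$, then $m'=0$ and $Bf=0$. So let $1\le k\le N$. Then $f$ lies in the
$B$-invariant subspace
\[
 W=\{u\in\R[x,y]:\deg u\le N,\ \deg_xu\le k\}\subseteq V_\Gamma.
\]

\emph{Step 2: strictly stable polynomials.} Let $\cO$ consist of the $u\in W$
with the following properties.
\begin{itemize}
\item[(S1)] The coefficient of $x^iy^{N-i}$ is positive for $0\le i\le k$.
\item[(S2)] For each real $x$, the polynomial $u(x,\cdot)$ has $N$ distinct real
zeros.
\item[(S3)] The polynomial $u_N(1,\cdot)$ has $k$ distinct nonzero real zeros.
\item[(S4)] The coefficient $[x^k]u$, a polynomial in $y$, has $N-k$ distinct
real zeros.
\end{itemize}
Every $u\in\cO$ is stable. Indeed, by (S1) and (S2) its homogenization
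$U(x_0,x,y)$ is hyperbolic in the direction $(0,0,1)$. By (S1), the component of
$\{U\ne0\}$ containing this direction contains all $(0,v)$ with
$v\in\R_{>0}^2$. By G\aa rding's theorem \cite{Ga59}, $U$ is hyperbolic in each
of these directions, which means that $u$ is stable.

The set $\cO$ is open in $W$. Only (S2) for large $|x|$ needs an argument. As
$|x|\to\infty$, we have $x^{-N}u(x,xy)\to u_N(1,y)$ and
$x^{-k}u(x,y)\to[x^k]u$, uniformly for bounded $u$ and $y$. Sign changes in the
two limits give $k$ real zeros of size comparable to $|x|$ and $N-k$ bounded
real zeros.

The polynomial $f$ lies in the closure of $\cO$. Apply to it, in order,
\[
 e^{\varepsilon y\partial_x},\qquad
 e^{\varepsilon(kx-x^2\partial_x)\partial_y},\qquad
 (1+\varepsilon y\partial_y)^N,\qquad(1+\varepsilon\partial_y)^N,
\]
with $\varepsilon>0$ small. All four operators preserve $W$ and stability. For
the first this is clear, for the second it follows from Theorem~\ref{thm:Wei},
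and for the last two it follows from $\Im(u_y/u)\le0$. The first makes the
coefficient of $y^N$ positive. The second then gives (S1), which the last two
retain.

On a real-rooted polynomial $g$, the operator $1+\varepsilon\partial_y$ lowers
the multiplicity of each zero by one and creates only simple zeros, because
$g'/g$ is strictly decreasing between its poles. This is Nuij's device
\cite{Nuij68}. The operator $1+\varepsilon y\partial_y$ does the same to the
nonzero zeros, because $1/y+\varepsilon g'/g$ is strictly decreasing between its
poles. So the third operator gives (S3). The fourth gives (S2) and (S4) without
changing $u_N$.

\emph{Step 3: zeros cannot collide.} Fix $\varepsilon>0$ and put
$B_\varepsilon=B-\varepsilon(1+y^2)\partial_y^2$. We show that
$u(t)=e^{tB_\varepsilon}u(0)$ stays in $\cO$ if $u(0)\in\cO$. The proposition
then follows by letting $\varepsilon\to0$ and $u(0)\to f$.

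The form $u_N$ evolves by a matrix with the nonnegative off-diagonal entries
\eqref{eq:metzler}, so (S1) holds at all times. Suppose that $t_0>0$ is the
first time with $u(t_0)\notin\cO$. Then $u(t)$ is stable for $t\le t_0$, and one
of (S2)--(S4) fails at $t_0$ through a multiple real zero $y_0$. In these three
cases, respectively, put
\[
 v=u,\qquad v=u_N,\qquad v=x^ku(-1/x,y).
\]
Let $x_0$ be the point where (S2) fails, or $1$, or $0$, respectively. In the
second case $y_0\ne0$, and in the third $k<N$.

In each case $v(t)$ is real stable for $t\le t_0$, the polynomial
$v(t_0,x_0,\cdot)$ is nonzero with a zero of multiplicity $\mu\ge2$ at $y_0$, and
\begin{equation}\label{eq:chart}
 \dot v=\tilde a\,v_{xy}-\tilde b\,v_{yy}+Dv,\qquad
 \tilde a\le0,\quad\tilde b(y_0)>0.
\end{equation}
Here $D$ has order at most one, and all coefficients are polynomials. In the
second case $\tilde a$ is the quadratic part of $a$, and
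$\tilde b=\varepsilon y^2$. In the third case $\partial_x$ is replaced by
$x^2\partial_x-kx$ and $\tilde a=x^2a(-1/x,y)$. The only possible singular term
is $-(m'+c'k)x^{-1}\partial_y$, which vanishes by Step 1.

Expand $v(t,x_0,y)=\sum_jv_j(t)(y-y_0)^j$. At time $t_0$, the real rational
function $v_x(x_0,\cdot)/v(x_0,\cdot)$ has nonpositive imaginary part on $\HH$.
It therefore equals $\rho/(y-y_0)+O(1)$ near $y_0$, with $\rho\ge0$. In
particular $Dv(x_0,\cdot)$ vanishes to order at least $\mu-1$ at $y_0$, and
\eqref{eq:chart} gives
\[
 \dot v_{\mu-2}(t_0)=(\mu-1)\bigl(\rho\,\tilde a(x_0,y_0)-\mu\,\tilde b(y_0)\bigr)
 v_\mu(t_0).
\]
The factor in parentheses is negative. So for $t$ slightly less than $t_0$, the
product $v_{\mu-2}v_\mu$ is at least a positive multiple of $t_0-t$, while
$v_{\mu-1}^2=O((t_0-t)^2)$. This contradicts Newton's inequality
$v_{\mu-1}^2\ge v_{\mu-2}v_\mu$ for the real-rooted polynomial $v(t,x_0,\cdot)$.
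\end{proof}

\subsection{The Cauchy problem}

To combine operators that may raise the degree, we use a norm that weakens with
time, in the manner of Ovsyannikov \cite{Ov65}. For an operator $B$ with
multipliers $F_\nu$, put
\[
 \chi_K(B,\alpha)=\Re F_0(\alpha)
 +\sum_{\nu\ne0}|F_\nu(\alpha)|\frac{\omega_K(\alpha+\nu)}{\omega_K(\alpha)}.
\]
This quantity is subadditive in $B$.

Let $A$ satisfy (3). For $\kappa_i=\infty$ put $\gamma_i=-[z_i^2]a_i\ge0$. Call
such a coordinate \emph{damped} if $\gamma_i>0$ and \emph{undamped} otherwise.
Let $\hat c$ and $\hat r$ be the sums of the absolute coefficients in $A$ of the
monomials $\partial_i\partial_j$ and $z_iz_j$, respectively, over undamped
$i\le j$.

\begin{lemma}\label{lem:column}
There are a constant $\theta_0>0$ and a continuous function $L$ on $(0,\infty)$
such that, for $\alpha\in\Lambda$, $K>0$, and $|\phi|\le\pi/4$,
\begin{equation}\label{eq:column}
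 \chi_K(e^{\ii\phi}A,\alpha)\le\theta(K)|\alpha|+L(K),\qquad
 \theta(K)=\theta_0(1+\hat cK^2+\hat rK^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
A monomial $z^\beta\partial^\delta$ contributes nothing unless
$\alpha\ge\delta$. It then contributes at most a constant times
\[
 K^{|\delta|-|\beta|}\prod_l(1+\alpha_l)^{(\beta_l+\delta_l)/2}.
\]
We may ignore a coordinate $l$ if $\alpha_l$ is bounded on
$\{\alpha\in\Lambda:\alpha\ge\delta\}$. This applies whenever
$\kappa_l<\infty$. For the monomials of $a_{ij}\partial_i\partial_j$, it applies
to $j$ whenever $n_{ij}<\infty$. If instead $n_{ij}=\infty$, then $c_{ij}=0$ by
(b), so the nonpositive polynomial $a_{ij}$ is independent of $z_j$. Together
with (c), this shows that each monomial of $A_{ij}$ has
$\beta_l+\delta_l\le1$ in every coordinate that is not ignored.

For $\kappa_i=\infty$, conditions (a) and (c) leave only three possible
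monomials of degree greater than two in $A_i$. They are $z_i^2\partial_i^2$,
$z_i\partial_i^2$, and $z_i^2\partial_i$, and all are absent if $i$ is undamped.
The term $-\gamma_iz_i^2\partial_i^2$ contributes at most
$-\gamma_i\alpha_i(\alpha_i-1)/\sqrt2$.

Consider any other monomial that has degree at most one in the undamped
coordinates that are not ignored. By Young's inequality, for any $\eta>0$ it
contributes at most
\[
 |\alpha|+\eta\sum_{i\text{ damped}}\alpha_i^2+L_\eta(K),
\]
with $L_\eta$ continuous. For small $\eta$, the negative terms absorb these
sums. The remaining monomials are $\partial_i\partial_j$, $z_j\partial_i$, and
$z_iz_j$ with $i,j$ undamped. They account for the three terms of $\theta$.
\end{proof}

In the next lemma, solutions are understood as in Definition~\ref{def:local}.

\begin{lemma}\label{lem:cauchy}
Let $B(t)$, $0\le t\le T$, preserve $V_\Lambda$ and be a combination of a fixed
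finite set of monomials $z^\beta\partial^\delta$ with bounded, piecewise
continuous coefficients. Suppose $\chi_K(B(t),\alpha)\le\theta(K)|\alpha|+L(K)$
for all $t$, $K$, and $\alpha\in\Lambda$, with $\theta,L$ as in
\eqref{eq:column}. Then solutions of $\dot u=B(t)u$ are determined by their
initial values. If $K(t)>0$ solves $\dot K=K\theta(K)$ on $[0,T]$, then each
$f\in\cE_\Lambda$ with $\|f\|_{K(0)}<\infty$ starts a solution with
\begin{equation}\label{eq:estimate}
 \|u(t)\|_{K(t)}\le\|f\|_{K(0)}\exp\int_0^tL(K(s))\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Along a solution we have, almost everywhere,
\[
 \frac{d}{dt}|u_\alpha|\le\Re F_0(\alpha)|u_\alpha|
 +\sum_{\nu\ne0}|F_\nu(\alpha-\nu)|\,|u_{\alpha-\nu}|.
\]
Also $\frac d{dt}\omega_{K(t)}(\alpha)=-\theta(K(t))|\alpha|\,\omega_{K(t)}(\alpha)$.
Multiplying by the weights and summing gives \eqref{eq:estimate}, provided the
sums converge absolutely. The multipliers grow polynomially, so this is the case
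when $u$ is bounded in some norm $\|\cdot\|_{K'}$ with $K'<K(0)$. Applied to the
difference of two solutions, with $K(0)=2K'$, the estimate gives uniqueness on
successive intervals of a fixed length.

For existence, discard the exponents with $|\alpha|>N$. The resulting finite
systems also satisfy \eqref{eq:estimate}. Each coefficient of their solutions is
therefore bounded and Lipschitz in $t$, uniformly in $N$. A diagonal subsequence
converges to a solution, which satisfies \eqref{eq:estimate} by Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor:flow}
Every $A\in\End(V_\Lambda)$ satisfying \textup{(3)} generates a local semigroup.
The coefficients of its solutions are real analytic for $t>0$, and a solution
with $u(0)\ne0$ never vanishes identically at a later time. If $B_1,\ldots,B_n$
are such operators and their local semigroups preserve $\cS$, then so does that
of $B_1+\cdots+B_n$.
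\end{corollary}

\begin{proof}
The first assertion follows from the two lemmas. Because \eqref{eq:column} is
uniform in $\phi$, the solutions of the finite systems are uniformly bounded for
complex $t$ with $|\arg t|\le\pi/4$ and $|t|$ small. Montel's theorem gives
analyticity for small $t>0$, and restarting the solution gives it at later
times. If $u(t_0)=0$, extend $u$ by zero beyond $t_0$. Analyticity and
continuity at zero then force $u(0)=0$.

The last assertion is a version of Trotter's formula. Let $B^{(N)}(t)$ run
cyclically through $nB_1,\ldots,nB_n$ in steps of length $1/N$, and let
$f\in\cS\cap\cE_\Lambda$ with $\|f\|_K<\infty$. By Lemma~\ref{lem:cauchy}, the
solutions of $\dot u=B^{(N)}(t)u$ starting at $f$ are bounded in one norm,
uniformly in $N$, on an interval whose length depends only on $K$. They lie in
$\cS$, and each coefficient is Lipschitz uniformly in $N$. A subsequence
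converges to a curve in $\cS$. The coefficients of $B^{(N)}(t)$ converge weakly
in $t$ to those of $\sum_lB_l$, so this curve solves the equation for
$\sum_lB_l$. Any given solution is bounded in one norm, so finitely many such
intervals cover its domain.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:necessity} gives (1)$\Rightarrow$(3).

Assume (2). There is one interval on which all polynomials start solutions. The
solution operators $U_t$ are linear by uniqueness, and $(U_tf-f)/t\to Af$
locally uniformly. The preservers $T_t=\Pi_{\lceil t^{-2}\rceil}U_t$ lie in
$\End(V_\Lambda)$ and have the same derivative. They are real if $A$ is real.
This gives (1).

Now assume (3). This condition persists when $\Lambda$ is replaced by
$\Lambda\times\N^{d'}$, so inert variables need no separate argument. By
Corollary~\ref{cor:flow}, it is enough to write $A$ as a sum of endomorphisms of
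$V_\Lambda$ that satisfy (3) and whose local semigroups preserve $\cS$.

Two kinds of summand will occur. The first is multiplication by a polynomial
$g$ with $e^{tg}\in\cS$ for $t\ge0$. Examples are $g=rz_iz_j$ with $r\le0$,
including $i=j$, and $g=\lambda z_i$ with $\Im\lambda\le0$. The second is a
locally finite operator whose exponential preserves stable polynomials. Its
local semigroup preserves $\cS$, by \eqref{eq:estimate} and approximation of $f$
by $\Pi_Nf$. By Proposition~\ref{prop:split}, we may treat each $A_i$ and each
$A_{ij}$ separately.

\emph{One-variable terms.} If $\kappa_i<\infty$, Theorem~\ref{thm:Wei} applies to
$A_i$. Let $\kappa_i=\infty$, drop the index, and let $\eta\in\R$ maximize
$\sigma_2$. Then
\[
 A_i=e^{\eta z}\bigl(a\partial^2+(b+2\eta a)\partial\bigr)e^{-\eta z}
 +\bigl(\sigma_2(\eta)z^2+\sigma_1(\eta)z+\sigma_0(\eta)\bigr).
\]
The second summand is of the first kind, by (c). The coefficient of $z^2$ in
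$b+2\eta a$ is $\sigma_2'(\eta)=0$. So the operator being conjugated does not
raise degrees, and Theorem~\ref{thm:Wei} applies to it in every degree.
Conjugation by $e^{\eta z}$ retains preservation of $\cS$. Both summands satisfy
(3), since $\Im\sigma_1$ is affine and nonpositive, hence constant.

If $i$ is free, both summands preserve $V_\Lambda$. If $i$ is not free, some
$\alpha\in\Lambda$ has $\alpha+e_i\notin\Lambda$. The constant multiplier
$\sigma_2(0)$ of the shift $2e_i$ must then vanish. So we may take $\eta=0$, and
$\sigma_2'(0)=0$. The multiplier of the shift $e_i$ is now the constant
$\sigma_1(0)$, which must vanish too. The second summand is therefore a scalar,
and again both summands preserve $V_\Lambda$.

\emph{Two-variable terms.} In case (I) of Proposition~\ref{prop:split}, apply
Proposition~\ref{prop:two} with $\Gamma$ the projection of $\Lambda$ to the two
coordinates. Its hypotheses are (a) and (b).

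In case (II), if $\kappa_i$ and $\kappa_j$ are both finite, then $A_{ij}$ is a
real endomorphism of a box and Theorem~\ref{thm:Wei} applies. If both are
infinite, then (b) and (c) show that $A_{ij}-r_{ij}z_iz_j$ is as in case (I), and
that $r_{ij}\le0$.

There remains $\kappa=\kappa_i<\infty=\kappa_j$. Write $x=z_i$ and $y=z_j$. By
(b) and (c), $a_{ij}=a(x)$ and $m_{ji}$ is constant, so
\[
 A_{ij}=\bigl(a(x)\partial_x+m_{ji}x\bigr)\partial_y
 +y\bigl(m_{ij}(x)\partial_x+r_{ij}x\bigr).
\]
By \eqref{eq:boxidentity} with the indices exchanged, the first summand
preserves every box with bounds $(\kappa,N)$. Theorem~\ref{thm:Wei} applies to
it.

For the second summand, write $m_{ij}$ as a sum of squares of real polynomials
$\ell=\lambda x+\mu$. Since $r_{ij}=-\kappa[x^2]m_{ij}$, the summand is a real
multiple of $y$ plus a sum of operators $yJ_\ell$, where
$J_\ell=\ell^2\partial_x-\kappa\lambda\ell$. Each $J_\ell$ is nilpotent on
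polynomials of degree at most $\kappa$. This is clear for $\lambda=0$, and
otherwise follows from $J_\ell\ell^k=\lambda(k-\kappa)\ell^{k+1}$. So
$e^{tyJ_\ell}$ maps polynomials to polynomials. For fixed $y\in\HH$, the
first-order coefficient $y\ell^2$ has nonnegative imaginary part on $\R$, and
Theorem~\ref{thm:Wei} shows that $e^{tyJ_\ell}$ preserves stability. Each of
these summands satisfies (3), and the proof is complete.
\end{proof}

\section{The whole ring and bounded total degree}\label{sec:cases}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
For $\Lambda=\N^d$, conditions (b) and (c) make $a_{ij}$ and $m_{ij}$ constant,
with $a_{ij}\le0\le m_{ij}$ and $r_{ij}\le0$. By (c), the polynomials
$a_i,b_i,p_i$ have degree at most two, and $[z_i^2]b_i$ is real. Since
$\Im b_i\ge0$ on $\R$, the polynomial $\Im b_i$ is then constant. In the notation
of \eqref{eq:ring}, the remaining conditions are $\Im\lambda_i\ge0$,
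$\Im\mu_i\ge0$, and
\[
 -\gamma_iz^2+g_iz-C_{ii}\le0,\qquad
 -\gamma_i\zeta^2+h_i\zeta-R_{ii}\le0\qquad(z,\zeta\in\R).
\]
This is the stated description.

\emph{Polynomial solutions.} If $R=0$ and $\mu=0$, then $h=0$ and $A$ does not
raise total degree. Conversely, suppose that the solution starting at $1$ is a
polynomial for all small $t$. Some degree bound holds at uncountably many
times, and hence at all small times by analyticity. So the polynomials $A^k1$
have bounded degree. If $R\ne0$, then $\deg A^k1=2k$. If $R=0$ and $\mu\ne0$,
then $h=0$ and $\deg A^k1=k$. This proves (1).

\emph{Global existence.} The condition in (2) says that $\hat c=0$. The equation
$\dot K=K\theta(K)$ then has global solutions, and Lemma~\ref{lem:cauchy} gives
global existence on $\cE_{\N^d}$.

\emph{Blow-up.} Let $I$ be the set of undamped coordinates, and suppose
$C_{ij}>0$ for some $i,j\in I$. Denote principal submatrices by the subscript
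$I$. Let the symmetric matrix $Q(t)$, indexed by $I$, solve
\begin{equation}\label{eq:riccati}
 \dot Q=4QC_IQ+QM_I+M_I^{\mathsf T}Q+R_I,
\end{equation}
where $Q(0)$ has nonnegative entries. If $Q$ has nonnegative entries and
$Q_{kl}=0$, then the $(k,l)$ entry of the right side is nonnegative. So the
entries of $Q(t)$ stay nonnegative, and
\[
 \dot Q_{ij}\ge4C_{ij}Q_{ij}^2+(M_{ii}+M_{jj})Q_{ij}.
\]
Choose $Q_{ij}(0)$ so large that $Q$ blows up at a finite time $t_*$. Put
$q_t(z)=\sum_{k,l\in I}Q_{kl}(t)z_kz_l$, and let $v$ be the indicator vector of
$I$. Then $q_t(v)$ is unbounded as $t\uparrow t_*$.

The function $e^{-q_0}$ lies in $\cS$. Suppose that it starts a solution $u$ on
$[0,t_*]$, so that $|u(t,z)|\le L_0e^{L_0|z|^2}$ throughout. Choose $t_1<t_*$
with $q_{t_1}(v)>2L_0|v|^2$. On $[0,t_1]$, the function $w=e^{q_t}u$ solves
\[
 \dot w=B(t)w,\qquad w(0)=1,\qquad B(t)=e^{q_t}Ae^{-q_t}+\dot q_t.
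\]
The cubic and quartic terms of $A$ involve only damped coordinates, so they are
unchanged. The other terms of $B(t)$ have degree at most two in $(z,\partial)$.
Equation \eqref{eq:riccati} says exactly that no monomial $z_kz_l$ with
$k,l\in I$ occurs. The proof of Lemma~\ref{lem:column} therefore applies to
$B(t)$, uniformly on $[0,t_1]$, with $\hat r=0$.

When $\hat r=0$, we can make $K(t_1)$ as small as we please by taking $K(0)$
small. Lemma~\ref{lem:cauchy} thus gives $\|w(t_1)\|_K<\infty$ for every $K>0$.
By Corollary~\ref{cor:flow}, there is a point $z^0$ with $w(t_1,z^0)\ne0$. The
subharmonic function $\varphi(s)=\log|w(t_1,z^0+sv)|$ is bounded above by
$o(|s|^2)$. It also satisfies
\[
 \varphi(s)\le L_0|v|^2|s|^2+q_{t_1}(v)\,\Re(s^2)+O(1+|s|).
\]
In the sector $|\arg s-\pi/2|\le\pi/6$ we have $\Re(s^2)\le-|s|^2/2$. There the
right side is at most $-\delta|s|^2$ for some $\delta>0$ and all large $|s|$. The
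circular means of $\varphi$ therefore tend to $-\infty$, although they are at
least $\varphi(0)>-\infty$. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:total}]
Here $\kappa_i=n$, $n_{ij}=n-1$, and no coordinate is free. If $A$ satisfies
(3), then every $A_{ij}$ is in case (I) of Proposition~\ref{prop:split}, and
every $A_i$ preserves $V_\Lambda$. The multipliers of the shifts $e_i$ and $2e_i$
in $A_i$ are polynomials of degree at most two in $\alpha_i$. Taking
$|\alpha|=n$ shows that they vanish at $\alpha_i=0,1,\ldots,n$, so they vanish
identically. Hence $\deg a_i\le2$, $\deg b_i\le1$, and $p_i$ is constant.
Condition (b) reads $m_{ij}\ge(n-1)|c_{ij}|$.

Conversely, an operator of the stated form does not raise total degree and
satisfies (3). Theorem~\ref{thm:main} completes the proof.
\end{proof}

\end{document}
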